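# Twins in colored graphs and in trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two disjoint vertex sets in an edge-colored complete graph are *twins* if they have the same size and span the same number of edges of each color. With two colors this is the twin problem for graphs, where known examples force twins to miss $\Omega(\log\log n)$ of the $n$ vertices. We show that more colors can force a much larger loss. For every $C$, a fixed number of colors forces twins to miss $(\log\log n)^C$ vertices, and $(\log n)^{o(1)}$ colors force them to miss $(\log n)^{1-o(1)}$ vertices. We also construct trees with $m$ edges in which any two edge-disjoint isomorphic subforests miss $\exp(\Omega((\log m)^{1/3}))$ edges. Thus the polylogarithmic bound of Alon, Caro and Krasikov for star forests does not extend to trees.

## 1. Introduction

Many combinatorial structures can be divided into two similar parts once some elements are discarded. Such parts are called twins, and the basic question is how much must be discarded. It has been studied for words [3], for permutations [7], for edge-disjoint subgraphs [1, 8] and for induced subgraphs [2, 5, 6]. We consider the last two settings.

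For a graph $G$, let $t(G)$ be the largest $k$ such that two disjoint $k$-sets of vertices induce equally many edges. Let $t(n)$ be the minimum of $t(G)$ over all graphs on $n$ vertices. Throughout, $\lg$ is the logarithm in base 2.

**Theorem 1** (Caro and Yuster [6]; Bollobás, Kittipassorn, Narayanan and Scott [5]). *There is a constant $c>0$ such that $n/2-o(n)\le t(n)\le n/2-c\lg\lg n$ for all large $n$.*

The upper bound comes from a disjoint union of odd cliques of rapidly growing orders. Axenovich, Martin and Ueckerdt [2] proved that forests behave much better: every $n$-vertex forest $G$ has $t(G)\ge\lceil n/2\rceil-1$.

The authors of [5] asked for the true order of $n/2-t(n)$ and introduced the following colored version. In a coloring of the edges of $K_n$ with at most $r$ colors, disjoint vertex sets $A,B$ are *twins* if $|A|=|B|$ and each color occurs equally often inside $A$ and inside $B$. Let $t_r(n)$ be the largest $k$ such that every such coloring has twins with $|A|=|B|\ge k$. Then $t_2(n)=t(n)$. The upper bound in Theorem 1 holds for every $r\ge 2$, and we know of no published improvement of its order for any fixed $r$.

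For edge-disjoint twins, call a graph *bisectable* if it is the edge-disjoint union of two isomorphic subgraphs. Let $b(G)$ be the least number of edges whose deletion makes $G$ bisectable.

**Theorem 2** (Alon, Caro and Krasikov [1]). *Every tree $T$ with $m$ edges has $b(T)=O(m/\lg\lg m)$. Every star forest $F$ with $m$ edges has $b(F)=O(\lg^2 m)$.*

The best lower bound for trees known to us is logarithmic. It is given by stars of rapidly growing odd sizes.

Our results are the following.

- Theorem 3 shows that no single power of $\lg\lg n$ bounds $n/2-t_r(n)$ for all fixed $r$.
- Theorem 4 shows that the loss is almost $\lg n$ for a slowly growing number of colors.
- Theorem 5 shows that $b(T)$ can exceed every power of $\lg m$.

**Theorem 3.** *For every integer $d\ge3$ there is $c_d>0$ such that, if $r>\binom{2d}{d}$ and $n$ is sufficiently large, then*
$$t_r(n)\le \frac n2-c_d(\lg\lg n)^{d/2-1}.$$

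For example, 253 colors give the exponent $3/2$. For $r\ge64$ the exponent is at least $\frac14\lg r-\frac32$.

**Theorem 4.** *If $n$ is sufficiently large and $r\ge 2^{3\sqrt{\lg\lg n}}$, then*
$$t_r(n)\le \frac n2-\frac{\lg n}{2^{3\sqrt{\lg\lg n}}}.$$

**Theorem 5.** *There is $c>0$ such that, for all sufficiently large $m$, some tree $T$ with $m$ edges satisfies*
$$b(T)\ge 2^{c(\lg m)^{1/3}}.$$

The same bound holds for a forest whose components have radius at most two. So the polylogarithmic bound in Theorem 2 already fails one level beyond stars.

All three theorems bound the loss from below only. We do not determine the order of $n/2-t(n)$, which is the central question, and we obtain nothing new for two colors. We also do not decide whether $n/2-t_r(n)$ is at most a power of $\lg\lg n$ for each fixed $r$, or whether $b(T)=m^{o(1)}$ for all trees.

Section 2 collects three standard facts. Section 3 contains the coloring behind Theorems 3 and 4, which are deduced in Section 4. Theorem 5 is proved in Section 5.

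## 2. Preliminary and known results

We write $[n]=\{1,\dots,n\}$ and use $\langle\cdot,\cdot\rangle$ for the standard inner product. The first lemma is Behrend's sphere argument [4].

**Lemma 6.** *Let $q\ge d\ge3$ be integers. There are a positive integer $R\le q^2$ and a set $P\subseteq\mathbb Z^d$ with $|P|\ge\lfloor q/d\rfloor^{d-2}/d$ such that:*

1. *every $p\in P$ has positive coordinates with sum at most $q$, and $\langle p,p\rangle=R$;*
2. *$0<\langle p,p'\rangle\le R-1$ for all distinct $p,p'\in P$.*

*Proof.* Put $a=\lfloor q/d\rfloor$. The squared norms of the $a^d$ points of $[a]^d$ lie in $[da^2]$, so at least $a^{d-2}/d$ of these points have a common squared norm $R\le da^2\le q^2$. For two distinct such points, $\langle p,p'\rangle$ is a positive integer, and it is less than $R$ by the Cauchy–Schwarz inequality. ∎

Part (a) of the next lemma is the usual polynomial design, see [9]. Part (b) is the Gilbert–Varshamov bound.

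**Lemma 7.**

(a) *If $q\ge d$ is prime, there are $q^d$ subsets of $[q^2]$, each of size $q$, any two of which share at most $d-1$ elements.*

(b) *For every $s\ge1$ there are $2^s$ subsets of $[256s]$, each of size $s$, any two of which share at most $s/4$ elements.*

*Proof.* For (a), identify $[q^2]$ with $\mathbb F_q^2$ and take the graphs of the polynomials of degree less than $d$.

For (b), identify $[256s]$ with $[s]\times[256]$ and consider the graphs of functions $[s]\to[256]$. A given function agrees in more than $s/4$ places with at most $2^s\,256^{3s/4}=2^{-s}256^s$ functions, itself included. A greedy choice therefore yields $2^s$ functions. ∎

**Lemma 8.** *Let $K,h\ge1$ and $M=(2K+1)^h$. There are integers $a_1,\dots,a_K\in[M,2M]$ such that no sum $\pm a_{i_1}\pm\dots\pm a_{i_k}$ with $1\le k\le h$ and distinct indices equals zero.*

*Proof.* Choose the numbers one at a time. Each must avoid the signed sums of at most $h-1$ earlier numbers, and there are at most $(2K+1)^{h-1}<M$ such sums. ∎

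## 3. The coloring

**Proposition 9.** *Let $d\ge3$, let $q\ge d$ be prime, and let $g,k$ be positive integers with $k\le\lfloor q/d\rfloor^{d-2}/d$. Suppose that*
$$\lg n\ \ge\ \big(q^2\,3^{\lceil q^2/g\rceil}+1\big)(k+1)\lg(8kq^2).\tag{1}$$
*Then $K_n$ has an edge-coloring with at most $\binom{2d}{d}+g$ colors in which any twins miss at least $k$ vertices.*

We first describe the idea. Most colors are vectors, and twins must have equal sums of these vectors. There are $k$ special vertices, each with its own direction, and $k$ layers of geometrically decreasing sizes. The first special vertex that joins the second twin creates an error on its layer. The smaller layers are too small to cancel this error, and the larger layers can only increase it.

This requires $k$ different directions, far more than there are colors. We produce them with rapidly growing cliques, like those of Caro and Yuster. The cliques force each vertex of a layer to be compensated in $q$ other classes, and the colors on these classes add up to the required direction.

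*Proof.* Take distinct points $p_1,\dots,p_k$ and the number $R$ from Lemma 6. Take distinct sets $T_1,\dots,T_k\subseteq[q^2]$ from Lemma 7(a).

For each $i$, choose a function $s_i:[q^2]\to\mathbb Z^d$ which vanishes outside $T_i$, whose nonzero values are standard unit vectors, and whose values add up to $p_i$. This is possible because the coordinates of $p_i$ sum to at most $q=|T_i|$. Put
$$\sigma_{ij}=\sum_{l\in T_j}s_i(l).$$
Then $\sigma_{ii}=p_i$. For $i\ne j$, the coordinates of $\sigma_{ij}$ are nonnegative and sum to at most $|T_i\cap T_j|\le d-1$.

**The vertices.** Set
$$\Lambda=8kq^2,\qquad Z=\Lambda^{k+1},\qquad \nu_l=l\,3^{\lceil l/g\rceil}\quad(l\in[q^2]).$$
The integers $\nu_l$ are at least 3 and strictly increasing, and $\nu_l\ge3\nu_{l-g}$ for $l>g$. Take the following pairwise disjoint sets of vertices:

- special vertices $u_1,\dots,u_k$;
- layers $Y_1,\dots,Y_k$ with $|Y_j|=\Lambda^{k+1-j}$;
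- classes $V_1,\dots,V_{q^2}$ with $|V_l|=Z^{\nu_l}$.

The union $Y$ of the layers satisfies
$$|Y|\le 2\Lambda^k=\frac{Z}{4kq^2}.\tag{2}$$
We have used at most $Z^{\nu_{q^2}+1}$ vertices, which is at most $n$ by (1). Add further vertices to reach exactly $n$. For $l\in[q^2]$, let $W_l$ be the union of the layers $Y_j$ with $l\in T_j$.

**The colors.** There are $g$ *auxiliary* colors, indexed by the residues modulo $g$. The other colors are the vectors $(z_0,z)$, where $z_0\in\{0,1\}$ and $z\in\mathbb Z_{\ge0}^d$ has coordinate sum at most $d-1$. There are $2\binom{2d-1}{d}=\binom{2d}{d}$ such vectors. Color the edges as follows.

- Edges inside $V_l$, and edges between $V_l$ and $W_l$, get the auxiliary color $l \bmod g$.
- Edges between $u_i$ and $V_l$ get the color $(0,s_i(l))$.
- Edges between $u_i$ and $Y_j$ get the color $(0,\sigma_{ij})$ if $j<i$, the color $(1,0)$ if $j=i$, and the color $(1,\sigma_{ij})$ if $j>i$.
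- All other edges get the zero vector.

Suppose that twins $A,B$ miss fewer than $k$ vertices. We derive a contradiction in three steps.

**Step 1: the auxiliary colors.** Let $\alpha_l=|A\cap(V_l\cup W_l)|$ and $\beta_l=|B\cap(V_l\cup W_l)|$. We claim that $\alpha_l=\beta_l$ for every $l$.

Counting the edges of one auxiliary color gives
$$\sum_l\left[\binom{\alpha_l}{2}-\binom{\beta_l}{2}\right]=\sum_l\left[\binom{|A\cap W_l|}{2}-\binom{|B\cap W_l|}{2}\right],\tag{3}$$
where $l$ runs over one residue class modulo $g$. By (2), the right side is at most $Z^2$ in absolute value.

Suppose that $l$ is the largest index in this residue class with $\alpha_l\ne\beta_l$. Its term on the left has absolute value at least
$$\frac{\alpha_l+\beta_l-1}{2}\ge\frac{|V_l|-k}{2}\ge\frac{Z^{\nu_l}}4.$$
The term of a smaller index $l'$ has absolute value at most $2|V_{l'}|^2$. These terms, if there are any, therefore total at most $4Z^{2\nu_{l-g}}\le4Z^{\nu_l-1}$. Since $Z^2\le Z^{\nu_l-1}$ and $Z>20$, this contradicts (3). The claim follows, and it also gives
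$$|V_l|/4\le\alpha_l\le|V_l|.\tag{4}$$

**Step 2: the vector colors.** Let
$$I=\{i:u_i\in A\},\qquad J=\{i:u_i\in B\},\qquad a_j=|A\cap Y_j|,\qquad b_j=|B\cap Y_j|.$$
Let $E_{ij}$ be the color of the edges between $u_i$ and $Y_j$, minus $(0,\sigma_{ij})$. Thus
$$E_{ij}=\begin{cases}(0,0)&\text{if } j<i,\\ (1,-p_i)&\text{if } j=i,\\ (1,0)&\text{if } j>i.\end{cases}$$
Since $|A\cap V_l|=\alpha_l-\sum_{j:\,l\in T_j}a_j$, the vector colors of the edges inside $A$ add up to
$$\sum_{i\in I}\Big(\sum_l\alpha_l\,(0,s_i(l))+\sum_j a_jE_{ij}\Big).$$
The analogous formula holds for $B$, and the two sums are equal because $A$ and $B$ are twins. Put $\delta_l=\sum_{i\in I}s_i(l)-\sum_{i\in J}s_i(l)$. By Step 1,
$$\sum_l\alpha_l\,(0,\delta_l)+\sum_{j=1}^k F_j=0,\qquad\text{where}\quad F_j=a_j\sum_{i\in I}E_{ij}-b_j\sum_{i\in J}E_{ij}.\tag{5}$$

Every coordinate of $\delta_l$ is at most $k$ in absolute value. By (2), every coordinate of $\sum_jF_j$ is at most $kq|Y|\le Z$ in absolute value.

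Suppose that $l$ is the largest index with $\delta_l\ne0$. By (4), some coordinate of $\alpha_l\delta_l$ has absolute value at least $Z^{\nu_l}/4$. The other terms of (5) contribute at most $2kZ^{\nu_l-1}+Z<Z^{\nu_l}/4$ to this coordinate, which is impossible. Hence $\delta_l=0$ for all $l$, and
$$\sum_{j=1}^kF_j=0.\tag{6}$$

Summing $\delta_l=0$ over $l$ gives $\sum_{i\in I}p_i=\sum_{i\in J}p_i$. Fewer than $k$ vertices are missed, so $I\cup J\neq\emptyset$. The points $p_i$ have positive coordinates, so both $I$ and $J$ are nonempty.

**Step 3: an error that cannot be cancelled.** By symmetry, assume that $\min I<\min J$, and let $j=\min J$. Consider the linear functional
$$\psi(z_0,z)=(2R-1)z_0+2\langle p_j,z\rangle .$$
By Lemma 6, $\psi(E_{jj})=-1$, while $1\le\psi(E_{ih})\le2R$ for every other pair $(i,h)$ with $i\le h$. We estimate $\psi(F_h)$ in three ranges.

- Let $h<j$. Then $E_{ih}=0$ for all $i\in J$, so $\psi(F_h)\ge0$.
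- Let $h=j$. The set $I$ contains an index smaller than $j$, so $\sum_{i\in I}\psi(E_{ij})\ge1$. Also $\sum_{i\in J}\psi(E_{ij})=\psi(E_{jj})=-1$. Therefore
$$\psi(F_j)\ge a_j+b_j>|Y_j|-k\ge|Y_j|/2.$$
- Let $h>j$. Then $|\psi(F_h)|\le2Rk|Y_h|$. These terms total at most $2q^2k\cdot 2|Y_j|/\Lambda=|Y_j|/2$.

It follows that $\sum_h\psi(F_h)>0$, contradicting (6). ∎

## 4. Proofs of Theorems 3 and 4

Whenever Proposition 9 applies and $r\ge\binom{2d}{d}+g$, it gives $t_r(n)\le(n-k)/2$.

*Proof of Theorem 3.* Let $g=1$. By Bertrand's postulate, choose a prime $q$ with
$$\tfrac14\sqrt{\lg\lg n}\le q\le\tfrac12\sqrt{\lg\lg n}.$$
Let $k$ be the integer part of $\lfloor q/d\rfloor^{d-2}/d$. We have $3^{q^2}\le\sqrt{\lg n}$, and the remaining factors on the right of (1) are bounded by a fixed power of $\lg\lg n$. So (1) holds for large $n$. Finally, $k/2\ge c_d(\lg\lg n)^{d/2-1}$ for a suitable $c_d>0$. ∎

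*Proof of Theorem 4.* Put $\lambda=\sqrt{\lg\lg n}$ and $d=\lceil\lambda\rceil+2$. Choose a prime $q$ with $d2^d\le q\le d2^{d+1}$, and let
$$g=q^2,\qquad k=2\lceil2^{-3\lambda}\lg n\rceil .$$
For large $n$,
$$\lfloor q/d\rfloor^{d-2}/d\ \ge\ 2^{\lambda^2+2\lambda}/d\ \ge\ \lg n\ \ge\ k .$$
Since $q^2=2^{2\lambda+O(\lg\lambda)}$, the number of colors is at most $4^d+q^2\le2^{3\lambda}$. The right side of (1) is
$$(3q^2+1)(k+1)\lg(8kq^2)=2^{-\lambda+O(\lg\lambda)}\lg n,$$
which is less than $\lg n$. So Proposition 9 applies. ∎

## 5. Proof of Theorem 5

We attach large stars to many hubs and use the sizes of the stars as labels. Different hubs receive very different sets of labels. We show that an isomorphism between the two halves must preserve most labels, and that it then has no possible image for a typical hub. The analysis follows chains of objects, each divided between the two twins. Chains of this kind also appear in Hunter's work on twins in permutations [7].

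**The tree.** Let $s\ge8$ be an integer, and put
$$K=2^s,\qquad L=256s,\qquad h=100L,\qquad M=(2K+1)^h,\qquad N=Ks .$$
Take sets $S_1,\dots,S_K\subseteq[L]$ from Lemma 7(b) and integers $a_1,\dots,a_K$ from Lemma 8. For $0\le j\le L$, put $Q_j=(10M)^{L+1-j}$.

Start with a path on vertices $x_1,\dots,x_K$, called *hubs*. For each $i\in[K]$ and $j\in S_i$, join a new vertex to $x_i$ and attach leaves to it until its degree is exactly $a_iQ_j$. Call this vertex a *center* with *label* $j$. There are $N<M$ centers, and each hub has at most one center with any given label.

So far we have used at most $(10M)^{L+2}\le2^{Cs^3}$ edges, where $C$ is an absolute constant. Given a large $m$, take $s=\lfloor(\lg m/C)^{1/3}\rfloor$ and attach a pendant path at $x_K$ to obtain a tree $T$ with exactly $m$ edges. Every vertex other than a center has degree at most $s+2<Q_L/4$.

We show that $b(T)>N/10$, which proves the theorem. Suppose instead that at most $N/10$ edges are deleted and the others are colored red and blue so that the two color classes are isomorphic. Let $\rho(v)$ and $\beta(v)$ be the red and blue degrees of $v$. Let $\varphi$ be an isomorphism from the red forest to the blue forest, with isolated vertices ignored. Then $\beta(\varphi(v))=\rho(v)$ whenever $\rho(v)>0$.

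**Step 1: levels and paths.** For $j\in[L]$, say that a number $y$ has *level* $j$ if $Q_j/4\le y<Q_{j-1}/4$. A center with label $j$ has degree between $MQ_j$ and $2MQ_j=Q_{j-1}/5$, so the larger of its two color degrees has level $j$. Call the center *split* if both color degrees have level $j$, and *lopsided* otherwise. A vertex with a color degree of level $j$ is either a center with label $j$ or a lopsided center with a smaller label.

For each $j$, let $D_j$ be the digraph formed by the arcs $v\to\varphi(v)$ for which $\rho(v)$ has level $j$. A vertex has an outgoing arc exactly when its red degree has level $j$, and an incoming arc exactly when its blue degree has level $j$. Hence $D_j$ is a disjoint union of directed cycles, possibly loops, and directed paths with at least two vertices.

The inner vertices of these paths are split centers with label $j$, and their ends are lopsided centers. Every lopsided center $v$ with label $j$ is an end of such a path. Let $v^*$ be the other end. Call $v$ a *seed* if $v^*$ also has label $j$.

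**Step 2: there are at most $2N/h$ seeds.** Let $v_1\to\dots\to v_k$ be a path of $D_j$ whose ends both have label $j$. Then
$$\rho(v_i)=\beta(v_{i+1})\quad(1\le i<k),\qquad \beta(v_1)<Q_j/4,\qquad \rho(v_k)<Q_j/4 .$$
In the alternating sum of the degrees of $v_1,\dots,v_k$ in $T$, all color degrees cancel except $\beta(v_1)$ and $\rho(v_k)$. No two centers are adjacent, so each deleted edge is counted at most once. Thus
$$\Big|\sum_{i=1}^k(-1)^i\deg_T(v_i)\Big|<\frac{Q_j}{2}+\frac N{10}<Q_j .$$
The sum is $Q_j$ times a signed sum of $k$ of the numbers $a_1,\dots,a_K$ with distinct indices. It must therefore be zero, and Lemma 8 gives $k>h$.

Over all $j$, these paths are pairwise disjoint, since each consists of centers with label $j$. Each contains two seeds, so there are at most $2N/h$ seeds.

**Step 3: there are at most $N/50$ lopsided centers.** Let $v$ be a lopsided center with label $j$ which is not a seed. Then $v^*$ is a lopsided center with a smaller label, and its smaller color degree has level $j$. So $v^*$ determines $j$, and then determines $v$ as the other end of its path in $D_j$.

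Thus $v\mapsto v^*$ is injective on the lopsided centers that are not seeds, and it decreases the label. Iterating this map leads from any lopsided center to a seed in fewer than $L$ steps. Hence there are at most $L\cdot2N/h=N/50$ lopsided centers.

**Step 4: the image of a hub.** Call a center $v$ *bad* if the edge to its hub is deleted, or if one of $v$, $\varphi(v)$, $\varphi^{-1}(v)$ is a lopsided center. Otherwise call it *good*. The number of bad centers is at most $N/10+3N/50<N/4$, so some hub $x_i$ has at least $3s/4$ good centers. Exchanging the colors if necessary, we may assume that at least $3s/8$ of them are joined to $x_i$ by red edges.

Let $v$ be one of these centers, with label $j$. Since $v$ is split, $\beta(\varphi(v))=\rho(v)$ has level $j$. Since $\varphi(v)$ is not a lopsided center, it is a center with label $j$. It is joined to $\varphi(x_i)$ by a blue edge.

So $\varphi(x_i)$ is adjacent to at least $3s/8\ge2$ centers and must be a hub $x_{i'}$. The labels of these centers show that $|S_i\cap S_{i'}|\ge3s/8>s/4$, and hence $i'=i$. But $v$ is the only center with label $j$ at $x_i$, so $\varphi(v)=v$. The edge $x_iv$ is then both red and blue, a contradiction. ∎

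The edges between hubs played no role in the argument. If we omit them and use isolated edges in place of the pendant path, the same proof gives the bound for a forest whose components have radius at most two.
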